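# Univalent Completion of Structures with Dependent Sorts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every precategory is weakly equivalent to a univalent category, its Rezk completion. Ahrens, North, Shulman, and Tsementzis defined univalence for structures over arbitrary signatures with dependent sorts. They asked whether every such structure has a univalent completion, and whether a weak equivalence between univalent structures must be invertible.

We answer both questions negatively, at the least possible heights of signature, 3 and 4 respectively. We then determine when completion works. For a theory over any finite signature, every model has a unique univalent completion exactly if indiscernibility is invariant under weak equivalence.

We build the completion from a truncated family of codes over a large type that already has the right identity types. Truncating conditionally, as Sattler and Vezzosi do for their partially univalent universe, gives partial completions that preserve h-level.

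## 1 Introduction, Motivation, and Overview

In homotopy type theory [12], a category is *univalent* if the identifications between its objects are the isomorphisms. Two theorems of Ahrens, Kapulkin, and Shulman [2] make this a workable requirement. Every precategory has a fully faithful and essentially surjective functor to a univalent category. Such a functor between univalent categories is invertible, without any appeal to choice.

Ahrens, North, Shulman, and Tsementzis [3, 4] extended univalence to the structures of Makkai's first-order logic with dependent sorts (FOLDS) [7]. These include graphs, categories, †-categories, and bicategories. The role of isomorphisms is played by *indiscernibilities*: ways of replacing one element by another in everything that depends on it. A structure is univalent if its identifications are its indiscernibilities. Their univalence principle says that a levelwise *split* surjection out of a univalent structure is invertible.

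They leave open whether the two theorems about categories generalize.

1. Is there a universal way to complete a structure to a univalent one?
2. Can splitness be dropped for maps between univalent structures?

In this paper we settle both questions. A graph with one vertex and two loops has no univalent completion, and no univalent graph even satisfies the same sentences (Theorem 2.6). Splitness can be dropped up to height 3 (Proposition 4.1), but not at height 4, where the cup product gives an obstruction (Theorem 4.3).

Our main result identifies the theories for which the first question has a positive answer. We call a theory *absolute* if weak equivalences between its models preserve the types of indiscernibilities, in the sense of Definition 3.1. Over any finite signature, a theory is absolute exactly if every model has a contractible type of completions (Theorem 3.10). For these theories the second question also has a positive answer.

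The difficulty lies in constructing the completion. When paths are added to one sort, all higher sorts must be extended over them, coherently and in all variables at once. We avoid stating these coherence conditions by a construction that resembles one of Sattler and Vezzosi [10]. They obtain a universe as the total type of a family of codes over a univalent universe, truncated wherever univalence is wanted. A general structure comes with no such ambient universe, so we construct one (Problem 3.5). The completion is then the total structure of its truncated codes. Their conditional truncation also carries over, and gives partial completions of bounded h-level (Corollary 3.12).

Section 2 gives the definitions and the first counterexample. Section 3 proves the main theorem, and Section 4 treats splitness. Section 5 discusses related work.

### 1.1 Setting

We work in homotopy type theory with cumulative univalent universes, propositional truncations, pushouts, and judgmental $\eta$-laws for $\Pi$, $\Sigma$, and the unit type. We write $\equiv$ for judgmental equality and $p_*$ for transport. Signatures and ranks are external and finite, so general theorems are schemes. Structures are small unless stated otherwise. The proofs have not been machine-checked.

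## 2 A Structure of Height 3 with No Completion

We first recall the notions of [3, 4], unfolded for finite signatures. We then examine them for categories and graphs.

### 2.1 Structures and Covers

**Definition 2.1** (Signature, structure). A *signature of height $h$* is a finite category whose objects, called *sorts*, have ranks in $\{0,\dots,h-1\}$, and whose non-identity arrows raise rank. A *variable* of a sort $R$ is an arrow $\tau : B \to R$. Its sort is $B$ and its rank is that of $B$.

A *structure* $M$ gives, by induction on rank, a family $M_R$ over the type $M(\partial R)$ of *boundaries*. This type is the iterated sum with an entry $x_\tau : M_B((x_{\tau\tau'})_{\tau' \neq \mathrm{id}})$ for each non-identity variable $\tau : B \to R$.

Our arrows point in the opposite direction to those of [4]. We write $M(R)$ for the total type of $M_R$. We write $M(R)^{<r}$ and $M(R)^{\le r}$ for the types of assignments to the variables of $R$ of the indicated ranks.

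Each $\tau : B \to R$ gives a restriction map $M(R) \to M(B)$. A *morphism* $f : M \to N$ consists of maps $M_R(x) \to N_R(fx)$, its *components*. Equivalently, it consists of maps $M(R) \to N(R)$ that commute judgmentally with restriction. By univalence, morphisms with invertible components are the identifications of structures.

**Definition 2.2** (Cover, theory). A morphism is a *cover* if its components are surjective. It is *invertible above $r$* if its components of rank $>r$ are equivalences. A *theory* is a proposition on structures that holds of the source of a cover exactly if it holds of the target. Structures satisfying it are its *models*.

Covers are the surjective weak equivalences of [4]. A cover is surjective on each $M(\partial R)$ and $M(R)$, since finitely many entries can be lifted one after another. Any FOLDS sentence, read with truncated connectives and quantifiers, defines a theory. This is Makkai's invariance theorem, proved by induction on formulas.

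Given $N$ and a morphism $k$ into its part of rank $\le r$, the *pullback* $k^*N$ is the source of $k$ in ranks $\le r$, and has $(k^*N)_R(x) :\equiv N_R(kx)$ above. By univalence, a morphism invertible above $r$ is identified with a projection $k^*N \to N$. We make this identification silently.

### 2.2 Extensions and Indiscernibilities

Fix a structure $M$ and a rank $r$. A *place* is a pair $b = (K,u)$ of a sort $K$ of rank $r$ and a boundary $u : M(\partial K)$. We put $M_b :\equiv M_K(u)$.

Let $\vec b = (K_i,u_i)_{i\in F}$ be a finite family of places. We adjoin a new element $\star_i :\equiv (i,\mathsf{refl})$ at each of them, replacing $M_K(u')$ by
$$M_K(u') + \sum_{i \,:\, K_i = K} (u_i = u').$$
An *extension* supplies the families of rank $>r$ over the enlarged sorts, agreeing with $M$ on boundaries that contain no new element.

We need an explicit presentation. A *colouring* $c$ of $R$ assigns to each variable of rank $r$ either the label $\mathsf{old}$ or an index $i \in F$ of the right sort. The type $\mathsf{Ext}_M(\vec b)$ of extensions is an iterated sum. It has one family $s_{R,c}$ for each sort $R$ of rank $>r$ and each colouring $c$ that is not constantly $\mathsf{old}$. The arguments of $s_{R,c}$ are:

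- an element of $M(R)^{<r}$;
- for each variable of rank $r$, an element of $M$ if it is coloured $\mathsf{old}$, and a path from $u_i$ to its boundary if it is coloured $i$;
- for each non-identity variable $\tau : B \to R$ of rank $>r$, an element of $s_{B,c\tau}$, which is read as $M_B$ if $c\tau$ is constantly $\mathsf{old}$.

We write $M[s]$ for the structure described by $s$ and $\iota : M \to M[s]$ for the inclusion. A map $\sigma : F' \to F$ acts by $(\sigma^*s)_{R,c} :\equiv s_{R,\sigma c}$. This action is judgmentally functorial.

Elements $a_i : M_{b_i}$ determine an extension $\mathsf{ext}(\vec a)$ in which $\star_i$ behaves as $a_i$. Its families are those of $M$, with $p_*a_i$ substituted for each path argument $p$ of colour $i$. We have $\sigma^*\mathsf{ext}(\vec a) \equiv \mathsf{ext}(\vec a\sigma)$. Sending $\star_i$ to $a_i$ gives a cover
$$\rho : M[\mathsf{ext}(\vec a)] \to M,$$
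which is invertible above $r$ and satisfies $\rho\iota = \mathrm{id}$. We write $E_M(\vec b)$ for the image of $\mathsf{ext}$ in $\mathsf{Ext}_M(\vec b)$.

**Definition 2.3** (Univalence, completion). For $a,a' : M_b$, the type of *indiscernibilities* is
$$(a \asymp a') :\equiv (\mathsf{ext}(a) = \mathsf{ext}(a')).$$
The structure $M$ is *univalent at rank $r$* if $\mathsf{ext} : M_b \to E_M(b)$ is an equivalence for every place $b$ of rank $r$. It is *univalent* if this holds at all ranks. A *completion* of $M$ is a univalent structure $N$ with a cover $M \to N$. We write $\mathsf{Comp}(M)$ for the type of completions.

Thus an indiscernibility is a levelwise equivalence between two one-point extensions that fixes $M$, as in [3, 4]. At the top rank $\mathsf{Ext}_M(b)$ is the unit type, so univalence there says that $M_b$ is a proposition.

If $f : M \to N$ is invertible above $r$, applying $f$ to the arguments of each family gives a map $f^* : \mathsf{Ext}_N(fb) \to \mathsf{Ext}_M(b)$. For composable $f$ and $g$ of this kind we have
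$$f^*\mathsf{ext}(fa) = \mathsf{ext}(a), \qquad f^*g^*\mathsf{ext}(x) = (gf)^*\mathsf{ext}(x). \tag{1}$$
In each equation the two sides are pullbacks along maps that agree on $M$ and on $\star$. Such maps are equal by path induction.

**Lemma 2.4.** Let $f : M \to N$ be invertible above $r$, and let $s : \mathsf{Ext}_M(b)$. The type of morphisms $g : M[s] \to N$ that are invertible above $r$ and come with an identification $g\iota = f$ is equivalent to
$$\sum_{x : N_{fb}} \big(s = f^*\mathsf{ext}(x)\big),$$
by an equivalence with first component $g(\star)$.

*Proof.* Split the components of $g$ according to colourings. Those on old elements contract with the identification $g\iota = f$. What remains at rank $r$ is a function $\prod_{u'} (u = u') \to N_K(fu')$, which by path induction is an element $x : N_{fb}$. What remains above rank $r$ is a levelwise equivalence from $s$ to $f^*\mathsf{ext}(x)$. By univalence this is an identification. ∎

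Taking $f = \iota$ and $g = \mathrm{id}$ gives
$$s = \iota^*\mathsf{ext}(\star). \tag{2}$$

### 2.3 Categories and Graphs

The signature of *graphs* has vertices $O$ at rank 0, edges $A(x,y)$ at rank 1, and a relation $\mathsf{Eq}(e,e')$ on parallel edges at rank 2. The signature of *categories* adds two relations at rank 2, for identities and for composition.

A precategory is a structure with $\mathsf{Eq}$ read as equality. It is univalent at rank 2. It is also univalent at rank 1, because $e \asymp e'$ is a proposition that implies $\mathsf{Eq}(e,e) \leftrightarrow \mathsf{Eq}(e,e')$.

At rank 0, indiscernibilities are isomorphisms [3]. We will need this for an arbitrary type of new objects. For a precategory $C$ and $k : T \to C_O$, let $C[k]$ be the pullback of $C$ along $[\mathrm{id},k] : C_O + T \to C_O$.

**Lemma 2.5.** The identifications $C[k] = C[k']$ that fix $C$ and all objects form a type equivalent to $\prod_{t:T}(kt \cong k't)$. Reflexivity corresponds to the family of identities.

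*Proof.* Such an identification is an isomorphism $\varphi$ of precategories fixing $C$ and all objects. In $C[k]$, the identity of $kt$ gives an isomorphism from the old object $kt$ to the new object $t$. Let $i_t : kt \cong k't$ be its image under $\varphi$, and put $i_x :\equiv \mathrm{id}$ for old $x$.

Every arrow $e : x \to y$ of $C[k]$ is a composite of an old arrow with these canonical isomorphisms and their inverses. Hence $\varphi(e) = i_y \circ e \circ i_x^{-1}$. Conversely, this formula defines a suitable $\varphi$ for any family $i$. ∎

Without composition, nothing ties the components of an indiscernibility together.

**Theorem 2.6.** No univalent graph satisfies the following FOLDS sentence: $\mathsf{Eq}$ is an equivalence relation on parallel edges, and some vertex has exactly two $\mathsf{Eq}$-classes of loops. In particular, the graph with one vertex and two loops has no completion, and no zigzag of covers connects it to a univalent graph.

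*Proof.* Let $N$ be a univalent graph satisfying the sentence. Then $\mathsf{Eq}$ is valued in propositions. So each type $e \asymp e'$ is a proposition, and each $N_A(x,y)$ is a set.

Suppose $\mathsf{Eq}(e,e')$. Then $\mathsf{Eq}(p_*e,p_*e')$ for every path $p$ of boundaries. As $\mathsf{Eq}$ is an equivalence relation, replacing $p_*e$ by $p_*e'$ in its arguments does not change its truth value. Hence $e \asymp e'$, and so $e = e'$. Thus $\mathsf{Eq}$ is equality.

For a vertex $a$, the three colourings of $A$ now give
$$(a \asymp a) \simeq \Big(\prod_x \mathsf{Aut}\,N_A(a,x)\Big) \times \Big(\prod_x \mathsf{Aut}\,N_A(x,a)\Big) \times \mathsf{Aut}\,N_A(a,a).$$
A loop $p : a = a$ is sent to transport in the first argument, transport in the second argument, and transport in both. The third of these is the composite of the first two at $x = a$. So $(\mathrm{id},\mathrm{id},\theta)$ comes from a loop only if $\theta = \mathrm{id}$.

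By univalence every indiscernibility comes from a loop. Hence no $N_A(a,a)$ has a non-trivial automorphism. But one of these sets has exactly two elements. ∎

## 3 Completion in Absolute Theories

In the graph above, duplicating the vertex creates new indiscernibilities. We show that dependence of this kind is the only obstruction to a unique completion.

### 3.1 Absolute Theories

Let $f : M \to N$ be a cover that is invertible above $r$, and let $b$ be a place of rank $r$. By (1), the map $f^*$ restricts to a surjection $E_N(fb) \to E_M(b)$, and $\mathsf{ext} : M_b \to E_M(b)$ factors as
$$M_b \xrightarrow{\ f\ } N_{fb} \xrightarrow{\ \mathsf{ext}\ } E_N(fb) \xrightarrow{\ f^*\ } E_M(b). \tag{3}$$

**Definition 3.1** (Absolute theory). A theory is *absolute* if the following holds for every rank $r$. Let $f : M \to N$ be a cover, invertible above $r$, between models that are univalent above $r$. Then $f^* : E_N(fb) \to E_M(b)$ is an equivalence for every place $b$ of rank $r$.

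Equivalently, each restriction map $(fa \asymp fa') \to (a \asymp a')$ is an equivalence. At the top rank this is automatic.

**Example 3.2.** (a) Every theory of height at most 2 is absolute. At rank 0, both types of indiscernibilities are propositions, stating that certain instances of the relations agree. Every instance in $N$ merely comes from one in $M$. So the height in Theorem 2.6 is minimal.

(b) The theory of categories is absolute, and remains so after adding any sorts of rank 2 for which $\mathsf{Eq}$ is a congruence. At rank 1, the type $e \asymp e'$ is the proposition $\mathsf{Eq}(e,e')$. At rank 0, Lemma 2.5 identifies an indiscernibility with an isomorphism whose action preserves the added relations. The covers in question are fully faithful and surjective on objects, so they preserve and reflect these data.

Until Theorem 3.10 we fix an absolute theory. We allow $r = -1$ in the phrase "above $r$".

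**Lemma 3.3.** Let $f : M \to N$ be a cover between models.

(a) If $f$ is invertible above $r$, then $M$ is univalent above $r$ exactly if $N$ is.

(b) If $M$ and $N$ are univalent above $r$, then $f$ is invertible above $r$.

*Proof.* We treat the ranks $q > r$ from the top down. In both parts we may assume that $M$ and $N$ are univalent above $q$ and that $f$ is invertible above $q$. So the last map of (3), taken at rank $q$, is an equivalence.

In (a), the first map is also an equivalence. Hence the middle map is an equivalence exactly if the composite is. Every place of $N$ is merely of the form $fb$, which gives the claim.

In (b), the middle map and the composite are equivalences, so the first map is one. ∎

The next lemma says that indiscernibilities of several elements can be applied simultaneously, in exactly one way.

**Lemma 3.4.** Let $M$ be a model that is univalent above $r$, and let $\vec b$ be a finite family of places of rank $r$. Restriction to the individual indices is an equivalence
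$$E_M(\vec b) \simeq \prod_{i \in F} E_M(b_i).$$

*Proof.* We induct on $F$. The empty case is trivial. For a family $(\vec b,b)$, it suffices to show that
$$E_M(\vec b,b) \to E_M(\vec b) \times E_M(b)$$
is an equivalence on the fibers over each $s : E_M(\vec b)$.

The fiber of $\mathsf{Ext}_M(\vec b,b) \to \mathsf{Ext}_M(\vec b)$ over $s$ is $\mathsf{Ext}_{M[s]}(b)$. On this fiber, restriction to the last index is $\iota^*$. The element $\mathsf{ext}(\vec a,a)$ corresponds to the pair of $\mathsf{ext}(\vec a)$ and $\mathsf{ext}(\iota a)$. The expression $\mathsf{ext}(\iota a)$ makes sense in $M[s]$ for every $s$, so it is preserved by transport in $s$. It follows that the fiber of $E_M(\vec b,b)$ over $s$ is the image of
$$M_b \to \mathsf{Ext}_{M[s]}(b), \qquad a \mapsto \mathsf{ext}(\iota a).$$

The goal is a proposition, so we may suppose $s = \mathsf{ext}(\vec a)$. We then have the cover $\rho : M[s] \to M$. By (1), we have $\mathsf{ext}(x) = \rho^*\mathsf{ext}(\rho x) = \mathsf{ext}(\iota\rho x)$ for every $x : M[s]_b$. So the image above is $E_{M[s]}(b)$.

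The structure $M[s]$ is a model, and it is univalent above $r$ by Lemma 3.3(a). By absoluteness, $\rho^* : E_M(b) \to E_{M[s]}(b)$ is an equivalence. Since $\iota^*\rho^* = \mathrm{id}$, its inverse is $\iota^*$. ∎

### 3.2 A Universe for a Structure

We now construct the large structure over which the codes will live. This subsection does not use absoluteness.

Fix $M$ and $r$. An *enlargement* is a morphism that is the identity below $r$ and invertible above $r$. For a sort $R$, let $V_R$ be its set of variables of rank $r$. Each $w : M(R)^{<r}$ determines a family of places $\vec b_w$ indexed by $V_R$.

For $s : \mathsf{Ext}_M(\vec b_w)$, consider the assignment in $M[s]$ that is $w$ below rank $r$ and sends each $v \in V_R$ to $\star_v$. Let $\mathsf{El}_R(w,s)$ be the type of its continuations to the variables of $R$ of rank $>r$. Since transport along reflexivity computes, we have, up to rebracketing,
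$$M(R) \equiv \sum_{w}\sum_{\vec a} \mathsf{El}_R(w,\mathsf{ext}(\vec a)).$$
Allowing arbitrary extensions in this formula, we define
$$D(R) :\equiv \sum_{w : M(R)^{<r}}\ \sum_{s : \mathsf{Ext}_M(\vec b_w)} \mathsf{El}_R(w,s).$$

**Problem 3.5.** We wish to define a large structure $U$ and, for each enlargement $j : M \to Q$, a morphism $\nu_j : Q \to U$, such that:

(a) $U$ agrees with $M$ below $r$, and $U_b \equiv \mathsf{Ext}_M(b)$ at rank $r$. The morphism $\nu_j$ is the identity below $r$, and $\nu_j(x) = j^*\mathsf{ext}(x)$ at rank $r$.

(b) For enlargements $j : M \to Q'$ and $k : Q' \to Q$, we have $\nu_{kj} \circ k = \nu_j$.

(c) There are equivalences $U(R) \simeq D(R)$. Under them, restriction to $U(R)^{\le r}$ is $(w,s,z) \mapsto (w,(v^*s)_{v \in V_R})$, and $\nu_{\mathrm{id}}$ is $(w,\vec a,z) \mapsto (w,\mathsf{ext}(\vec a),z)$.

*Construction.* An arrow $\tau : B \to R$ induces a map $\sigma : V_B \to V_R$. We define $D(R) \to D(B)$ by
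$$(w,s,z) \mapsto (w\tau,\ \sigma^*s,\ z\tau).$$
To see that this is well-typed, take a variable $\tau' : B' \to B$ of rank $>r$, inducing $\sigma' : V_{B'} \to V_B$. The entry $z_{\tau\tau'}$ lies in $s_{B',\sigma\sigma'} \equiv (\sigma^*s)_{B',\sigma'}$, with all path arguments reflexivity, as required. These maps only reindex tuples, so $D$ is judgmentally functorial.

In ranks $\le r$ we define $U$ by (a). There $U(R)$ is $D(R)$ with trivial factors omitted. Above $r$ we take the Reedy fibrant replacement of $D$, as in [11]. Suppose that judgmentally natural maps $D(B) \to U(B)$ are given for sorts of lower rank than $R$. They determine a map $D(R) \to U(\partial R)$, and we let $U_R$ be its family of fibers. The canonical map $D(R) \to U(R)$ is an equivalence, and it is again judgmentally natural.

Let $j : M \to Q$ be an enlargement, with $M \equiv j^*Q$. We define a slightly more general morphism than $\nu_j$. Take a family $Z$ over the places of rank $r$ and a function
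$$t : \prod_{K,u,u'} Z(K,u) \to (u = u') \to Q_K(u').$$
Put $t_0(x) :\equiv t(x,\mathsf{refl})$. For a tuple $\vec x$ in $Z$, let $s^t(\vec x)$ be the following extension of $M$. Its families are those of $Q$, with $j$ applied to old arguments and $t(x_i,p)$ substituted for each path argument $p$ of colour $i$.

We have $\sigma^*s^t(\vec x) \equiv s^t(\vec x\sigma)$. So the maps
$$(t_0^*Q)(R) \to D(R), \qquad (w,\vec x,z) \mapsto (w,s^t(\vec x),z)$$
are judgmentally natural. They give a morphism $\nu^t : t_0^*Q \to U$.

We define $\nu_j$ by taking for $Z$ the families of $Q$ of rank $r$, and $t(x,p) :\equiv p_*x$. Properties (a) and (c) hold by construction.

For (b), take $Q' \equiv k^*Q$. Then $\nu_{kj}\circ k$ is $\nu^t$ for $t(x,p) :\equiv p_*(kx)$, while $\nu_j$ is $\nu^t$ for $t(x,p) :\equiv k(p_*x)$. Both functions have $t_0 \equiv k$. By path induction the map $t \mapsto t_0$ is an equivalence, so the two functions are equal in its fiber over $k$. Hence they give equal morphisms $k^*Q \to U$. ∎

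### 3.3 The Structure of Codes

Let $M$ now be a model that is univalent above $r$, and write $\nu$ for $\nu_{\mathrm{id}} : M \to U$.

**Definition 3.6.** The family $\mathsf{Code}_R$ over $U(R)$ is the higher inductive family with:

(i) for $m : M(R)$, a point constructor $\mathsf{code}(m) : \mathsf{Code}_R(\nu m)$;

(ii) for $c,c' : \mathsf{Code}_R(z)$, a path constructor $c = c'$.

The structure $N$ is obtained by pairing each element of $U$ with a code for it. The point constructor gives a morphism $f : M \to N$.

Thus $\mathsf{Code}_R$ is the propositional truncation of the fibers of $\nu$. A code for an element gives codes for the entries of its boundary, so $N(R)$ is the image of $M(R) \to U(R)$. In particular, we may identify $N$ with $M$ below $r$, and $f : M_b \to N_b$ with $\mathsf{ext} : M_b \to E_M(b)$ at rank $r$.

**Proposition 3.7.** The morphism $f$ is a cover and is invertible above $r$. The structure $N$ is equivalent to a small one.

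*Proof.* Surjectivity in ranks $\le r$ is clear. Let $R$ have rank $>r$. By Problem 3.5(c), the fiber of $\nu$ over $(w,s,z)$ is the fiber of $\mathsf{ext}$ over $s$. Hence
$$N(R) \simeq \sum_w \sum_{s : E_M(\vec b_w)} \mathsf{El}_R(w,s).$$
By Lemma 3.4, the restriction map $\sum_w E_M(\vec b_w) \to N(R)^{\le r}$ is an equivalence. Comparing with the formula for $M(R)$, we see that the outer rectangle below is a pullback:
$$
\begin{array}{ccccc}
M(R) & \to & M(\partial R) & \to & M(R)^{\le r}\\
\downarrow & & \downarrow & & \downarrow\\
N(R) & \to & N(\partial R) & \to & N(R)^{\le r}.
\end{array}
$$
By induction on rank, $f$ is invertible at all ranks strictly between $r$ and the rank of $R$. So the right square is a pullback. Therefore the left square is a pullback, which says that the components of $f$ at $R$ are equivalences.

The type $\mathsf{Ext}_M(b)$ is locally small by univalence. The image of a map from a small type to a locally small type is essentially small [9], so each $N_b$ is. Above rank $r$, each $N_R(x)$ is merely equivalent to some $M_R(x')$, and being essentially small is a proposition. ∎

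We replace $N$ by its small copy. It is a model, because $f$ is a cover.

**Proposition 3.8.** The structure $N$ is univalent above $r-1$.

*Proof.* It is univalent above $r$ by Lemma 3.3(a). Let $b$ be a place of rank $r$. By absoluteness, $f^* : E_N(b) \to E_M(b)$ is an equivalence. Since $N_b$ is $E_M(b)$, it suffices to prove $f^*\mathsf{ext}(e) = e$ for all $e : E_M(b)$.

Consider $\nu_\iota : M[e] \to U$. We claim that all its values have codes, and that the resulting morphism $g : M[e] \to N$ is invertible above $r$. The claim is a proposition, so we may suppose $e = \mathsf{ext}(a)$. Then Problem 3.5(b) gives $\nu_\iota = \nu_{\rho\iota}\circ\rho = \nu\rho$. Thus $g = f\rho$, and the claim follows from Proposition 3.7.

Return to arbitrary $e$. By Problem 3.5(b) we have $\nu_\iota \circ \iota = \nu$. Since codes are propositions, $g\iota = f$. Lemma 2.4 now gives $e = f^*\mathsf{ext}(g(\star))$. Finally, $g(\star) = \iota^*\mathsf{ext}(\star) = e$ by Problem 3.5(a) and (2). ∎

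**Proposition 3.9.** The map $\mathsf{Comp}(N) \to \mathsf{Comp}(M)$ given by precomposition with $f$ has a section.

*Proof.* Let $g : M \to Q$ be a completion. It is invertible above $r$ by Lemma 3.3(b). Let $Q'$ be the pullback of $Q$ along the part of $g$ of rank $<r$. Then $g$ factors as
$$M \xrightarrow{\ j\ } Q' \xrightarrow{\ \pi\ } Q.$$
Both factors are covers, $j$ is an enlargement, and $\pi$ is invertible above $r-1$. By Lemma 3.3(a), $Q'$ is univalent above $r-1$.

We have $\nu_j \circ j = \nu$, and each $M(R) \to Q'(R)$ is surjective. So $\nu_j$ lifts to a morphism $k : Q' \to N$ with $kj = f$. We check that $k$ is invertible.

- Below rank $r$, it is the identity.
- At rank $r$, it is the composite of $\mathsf{ext} : Q'_b \to E_{Q'}(b)$ and $j^*$. These are equivalences by univalence of $Q'$ and by absoluteness.
- Above rank $r$, its components over boundaries $jx$ are equivalences by 2-out-of-3. Every boundary is merely of this form.

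Thus $\pi k^{-1}$ is a completion of $N$, and $\pi k^{-1} f = g$. ∎

### 3.4 Absoluteness Is Necessary and Sufficient

**Theorem 3.10.** For a theory over a finite signature, the following are equivalent.

(i) The theory is absolute.

(ii) For every model $M$, the type $\mathsf{Comp}(M)$ is contractible.

*Proof.* Assume (i). We show by induction on $r \geq -1$ that $\mathsf{Comp}(M)$ is contractible for every model $M$ that is univalent above $r$. For the top rank $r$, this is (ii).

If $r = -1$, every completion of $M$ is invertible by Lemma 3.3(b). So $\mathsf{Comp}(M)$ is the type of structures identified with $M$, which is contractible. If $r \geq 0$, take $f : M \to N$ as above. By Proposition 3.8 and the induction hypothesis, $\mathsf{Comp}(N)$ is contractible. By Proposition 3.9, $\mathsf{Comp}(M)$ is a retract of it.

Now assume (ii). We proceed in three steps.

*Step 1.* Let $f : M \to N$ be a completion of a model, and suppose it is invertible above $r$. We show that $f^*\mathsf{ext} : N_{fb} \to E_M(b)$ is an equivalence for each place $b$ of rank $r$.

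Fix $s : E_M(b)$. There merely exists a retraction $\rho : M[s] \to M$ as in Section 2.2, so $M[s]$ is a model. Given such a $\rho$, every completion $(Q,g)$ of $M[s]$ equals $(N,f\rho)$ by (ii). Two propositions follow for every completion $(Q,g)$: the morphism $g\iota$ is a cover, and $g$ is invertible above $r$.

By the first, restriction along $\iota$ defines a map $\mathsf{Comp}(M[s]) \to \mathsf{Comp}(M)$. Its source and target are contractible, so its fiber over $(N,f)$ is contractible. That fiber is the type of covers $g : M[s] \to N$ with $g\iota = f$.

By the second, such a cover is invertible above $r$. Conversely, a morphism $g$ with $g\iota = f$ that is invertible above $r$ is a cover, because $f$ is. So Lemma 2.4 identifies the fiber with that of $f^*\mathsf{ext}$ over $s$.

*Step 2.* If a model $M$ is univalent above $r$, then its completion $f : M \to N$ is invertible above $r$. We treat the ranks $q > r$ from the top down. In (3) at rank $q$, the composite of the last two maps is an equivalence by Step 1. The whole composite is an equivalence by univalence of $M$. So the first map is an equivalence.

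*Step 3.* Let $f : M \to N$ be as in Definition 3.1, and let $g : N \to Q$ be the completion. By Step 2, both $g$ and $gf$ are completions invertible above $r$. By Step 1, both $g^*\mathsf{ext}$ and $(gf)^*\mathsf{ext}$ are equivalences. By (1) and 2-out-of-3, so is $f^* : E_N(fb) \to E_M(b)$. ∎

**Corollary 3.11** (Universal property). Consider an absolute theory.

(a) Every cover between univalent models is invertible.

(b) Let $f : M \to N$ be the completion of a model and $k : M \to M'$ any cover. The type of covers $g : M' \to N$ with $gk = f$ is contractible.

*Proof.* Part (a) is Lemma 3.3(b). The type in (b) is a fiber of the map $\mathsf{Comp}(M') \to \mathsf{Comp}(M)$, whose source and target are contractible. ∎

One cannot ask that *every* morphism to a univalent model factor through the completion. Take one sort with one predicate, and a structure with two elements that both fail the predicate. Its completion has one element. Yet the structure maps bijectively to the univalent structure with one element satisfying the predicate and one failing it.

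### 3.5 Partial Completion

Completion can raise h-levels. As in [10], we can control this by truncating the codes only under a condition. We write $P * X$ for the join, which is contractible when the proposition $P$ holds. We use the following result [10, Appendix A]: for $n \geq 0$, the pushout of a span $B \leftarrow A \to C$ is an $n$-type if $B$ and $C$ are $n$-types and $A \to B$ is an embedding.

**Corollary 3.12.** Let $M$ be a model of an absolute theory, univalent above rank 0. Let $P$ be a family of propositions on its elements of rank 0 that is invariant under indiscernibility. There is a cover $g : M \to M^P$, invertible above 0, such that:

(a) if $P(a)$ and $P(a')$, then $(ga = ga') \to (ga \asymp ga')$ is an equivalence;

(b) if $n \geq 0$, the sorts of $M$ of rank 0 are $n$-types, and $a \asymp a'$ is an $(n-1)$-type whenever $P(a)$ and $P(a')$, then the sorts of $M^P$ of rank 0 are $n$-types.

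*Proof.* The completion $f : M \to N$ is invertible above 0, and $(fa = fa') \simeq (a \asymp a')$ by absoluteness. So $P$ descends to $N$. For $K$ of rank 0, put
$$Y_K :\equiv \sum_{e : N_K} P(e) * \mathsf{fib}_f(e).$$
Let $M^P$ be the pullback of $N$ along the projection $\pi$ from $Y$. The right inclusion of the join gives $g$ with $\pi g = f$. Both $g$ and $\pi$ are surjective, because $f$ is surjective and the join is contractible where $P$ holds. So both are covers invertible above 0, and $M^P$ is univalent above 0 by Lemma 3.3(a).

In (3) for $\pi$, the last two maps are equivalences, and the first is an equivalence over $P$. This proves (a).

Dependent sums preserve pushouts, so $Y_K$ is the pushout of
$$M_K \hookleftarrow \sum_{a : M_K} P(a) \to \sum_{e : N_K} P(e).$$
Under the hypotheses of (b), both ends are $n$-types. The quoted result gives the claim. ∎

## 4 A Non-invertible Cover Between Univalent Structures of Height 4

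We turn to the second question, for arbitrary structures. In low heights the answer is positive without absoluteness.

**Proposition 4.1.** Over a signature of height at most 3, every cover $f : M \to N$ between univalent structures is invertible.

*Proof.* At rank 2, the components of $f$ are surjections between propositions. At rank 1, they are surjections between sets, and they are injective because the composite (3) is an equivalence.

At rank 0, an indiscernibility $fa \asymp fa'$ is a family of bijections between sets, subject to a proposition. The family is indexed by finite tuples in $N$, and each such tuple merely comes from $M$. So the restriction map $(fa \asymp fa') \to (a \asymp a')$ is an injection of sets. It is also surjective, because the composite
$$(a = a') \to (fa = fa') \simeq (fa \asymp fa') \to (a \asymp a')$$
is an equivalence. Hence the first map of this composite is an equivalence, and $f$ is a surjective embedding at rank 0. ∎

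### 4.1 Matrices of Categories

Take the signature of categories and raise all ranks by one. Add two sorts $X$ and $Y$ of rank 0, with exactly one arrow from each of them to each original sort. The result has height 4.

Let $\mathsf{Str}$ be the type of structures for the signature of categories. A structure for the new signature is a *matrix*: two types $X$ and $Y$ with a function $C : X \times Y \to \mathsf{Str}$.

**Lemma 4.2.** A matrix of univalent categories is a univalent structure exactly if both transposes $X \to (Y \to \mathsf{Str})$ and $Y \to (X \to \mathsf{Str})$ are embeddings.

*Proof.* Univalence at ranks 3 and 2 holds for the same reasons as for a single precategory.

At rank 1, adjoin an object at the place $(x,y)$. This adjoins to each $C(x',y')$ the type $(x,y) = (x',y')$ of new objects. By Lemma 2.5,
$$(a \asymp a') \simeq \prod_{x',y'}\ \prod_{p : (x,y) = (x',y')} (p_*a \cong p_*a') \simeq (a \cong a').$$
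Reflexivity is sent to the identity. As $C(x,y)$ is univalent, the matrix is univalent at rank 1.

At rank 0, every higher sort has exactly one variable of sort $X$. So the type of extensions at $X$ is $Y \to \mathsf{Str}$, and $\mathsf{ext}(x)$ is $C(x,-)$. The same holds for $Y$. ∎

### 4.2 The Cup Product Matrix

Write $K_n$ for the Eilenberg–MacLane space $K(\mathbb Z/2,n)$. We use the following standard facts [5, 6].

- We have $K_n \simeq \Omega K_{n+1}$. So $K_2$ has a commutative addition whose translations are equivalences.
- For $n \geq 1$, pointed maps from a pointed $(n-1)$-connected type to a pointed $n$-type form a set, namely the set of homomorphisms on $\pi_n$.
- A pointed 1-connected 2-type is determined by its second homotopy group.

Sending a 1-type to its path groupoid embeds the type of 1-types in $\mathsf{Str}$, with values in univalent categories. The type of self-equivalences of $K_1$ is $K_1 \times \mathsf{Aut}(\mathbb Z/2) \simeq K_1$. So the component of $K_1$ in the universe is $K_2$, and we obtain an embedding $K_2 \hookrightarrow \mathsf{Str}$. By Lemma 4.2, a function $X \times Y \to K_2$ defines a univalent structure as soon as both its transposes are embeddings.

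The type $K_1 \to_* K_2$ of pointed maps is a 1-type with fundamental group $(K_1 \to_* K_1) \simeq \mathbb Z/2$. So there is exactly one non-trivial pointed map
$$m : K_1 \to_* (K_1 \to_* K_2),$$
and it is an equivalence on loop spaces. This is the cup product. Exchanging the two arguments preserves non-triviality, so $m$ is symmetric.

**Theorem 4.3.** The following matrices are univalent structures:
$$
\begin{aligned}
M &: \quad X \equiv Y \equiv K_2, & C(u,v) &:\equiv u+v,\\
N &: \quad X \equiv Y \equiv K_2 \times K_1, & C((u,\alpha),(v,\beta)) &:\equiv u+v+m(\alpha)(\beta).
\end{aligned}
$$
There is a cover $M \to N$, but $M \neq N$.

*Proof.* By symmetry it suffices to check one transpose of each matrix. For a pointed type $Y$, the map
$$K_2 \times (Y \to_* K_2) \to (Y \to K_2), \qquad (u,k) \mapsto u + k(-)$$
is an equivalence, since translations are. Adding a fixed function is also a self-equivalence of $Y \to K_2$. So we may omit the summand $v$ from both formulas.

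For $M$, the transpose becomes $u \mapsto (u,0)$, with target $K_2 \times (K_2 \to_* K_2)$. The second factor is a set, so this is an embedding.

For $N$, the transpose becomes the product of the identity on $K_2$ with
$$K_1 \xrightarrow{\ m\ } (K_1 \to_* K_2) \xrightarrow{\ -\circ\,\mathsf{pr}_2\ } (K_2 \times K_1 \to_* K_2).$$
Since $K_1$ is connected, this composite is an embedding if it is an equivalence on loop spaces at the base point. On loop spaces it is
$$\mathbb Z/2 \to (K_1 \to_* K_1) \to (K_2 \times K_1 \to_* K_1).$$
The first map is an equivalence by the choice of $m$. The second is an equivalence because $\mathsf{pr}_2$ is an isomorphism on fundamental groups. Thus $M$ and $N$ are univalent.

The map $u \mapsto (u,0)$ from $K_2$ to $K_2 \times K_1$ is surjective, because its target is connected. Since $m(0)(0) = 0$, pulling $N$ back along this map in both sorts gives $M$. This is the required cover. The sorts of rank 0 are simply connected in $M$ and are not in $N$, so $M \neq N$. ∎

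In particular, even a univalent structure can have two different completions.

## 5 Related Work and Conclusion

### 5.1 Related Work

Signatures with dependent sorts, covers, and the invariance of sentences under covers are due to Makkai [7]. Indiscernibilities, univalent structures, and the two questions come from Ahrens, North, Shulman, and Tsementzis [3, 4]. So do the description of an indiscernibility of vertices by three families of bijections and the one-point case of Lemma 2.5. We know of no earlier answer to either question.

Completion goes back to Rezk's work on Segal spaces [8]. In type theory it has been carried out one kind of structure at a time, including categories [2], locally univalent bicategories [1], monoidal categories [14], and enriched categories [13]. One construction in [2] takes the image of the Yoneda embedding, and the structure $U$ of Problem 3.5 plays the part of the presheaf category there. It is defined without composition or identities, and for any finite height.

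Definition 3.6 resembles the construction of Sattler and Vezzosi [10], in the case where all codes are truncated and the result is therefore an image. Corollary 3.12 uses their conditional truncation and their theorem on pushouts. The matrices of Section 4 are a homotopical form of the biextensional Chu spaces of Barr, Chu, and Pratt.

### 5.2 Conclusion

We showed that the two basic theorems on univalent categories fail for general structures, starting at heights 3 and 4. Both hold in absolute theories, and absoluteness is equivalent to the existence of unique completions.

The counterexamples use finite signatures, so they also apply to the wider classes of signatures in [4]. The positive results are proved for finite signatures only. We verified absoluteness for the theories of Example 3.2. For other theories, such as those of weak higher categories, Theorem 3.10 reduces the construction of a completion to a computation of indiscernibilities.

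## References

[1] B. Ahrens, D. Frumin, M. Maggesi, N. Veltri, and N. van der Weide. Bicategories in univalent foundations. *Mathematical Structures in Computer Science* 31, 2021.

[2] B. Ahrens, K. Kapulkin, and M. Shulman. Univalent categories and the Rezk completion. *Mathematical Structures in Computer Science* 25, 2015.

[3] B. Ahrens, P. R. North, M. Shulman, and D. Tsementzis. A higher structure identity principle. *LICS*, 2020.

[4] B. Ahrens, P. R. North, M. Shulman, and D. Tsementzis. *The Univalence Principle*. Memoirs of the American Mathematical Society, 2025. arXiv:2102.06275.

[5] U. Buchholtz, F. van Doorn, and E. Rijke. Higher groups in homotopy type theory. *LICS*, 2018.

[6] D. R. Licata and E. Finster. Eilenberg–MacLane spaces in homotopy type theory. *CSL-LICS*, 2014.

[7] M. Makkai. First order logic with dependent sorts, with applications to category theory. Manuscript, 1995.

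[8] C. Rezk. A model for the homotopy theory of homotopy theory. *Transactions of the American Mathematical Society* 353, 2001.

[9] E. Rijke. The join construction. arXiv:1701.07538, 2017.

[10] C. Sattler and A. Vezzosi. Partial univalence in $n$-truncated type theory. *LICS*, 2020. Long version with appendices.

[11] M. Shulman. Univalence for inverse diagrams and homotopy canonicity. *Mathematical Structures in Computer Science* 25, 2015.

[12] The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study, 2013.

[13] N. van der Weide. Univalent enriched categories and the enriched Rezk completion. *FSCD*, 2024.

[14] K. Wullaert, R. Matthes, and B. Ahrens. Univalent monoidal categories. *TYPES*, 2022.
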